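\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qv}{\mathcal{M}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\ver}{\mathsf{V}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
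\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Filtrations and slant sums of quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinkins, Krylov, and Lance found a branching rule for the quasimap vertex function of a slant sum of quiver gauge theories. We give a short proof of it. The quasimaps that are based at a quiver representation and fixed by rotations of $\PP^1$ are the filtrations of that representation, and the rule expresses the fact that a glued representation can be filtered one half at a time. The proof needs no sign condition on the stability parameter of the second theory, and it covers the gluings that impose relations among the equivariant parameters of that theory.
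\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Slant sums of quiver gauge theories}\label{sec: setup}

Proctor \cite{Pro} introduced slant sums as a way of gluing posets. Dinkins, Krylov, and Lance \cite{DKL} carried the operation over to quiver gauge theories and showed how it is reflected in quasimap counts. The purpose of this note is to give a short proof of their main result, the branching rule for vertex functions.

For $r=1,2$, take a quiver $Q^{(r)}$ with dimension vectors $\dv^{(r)},\dw^{(r)}$, a generic stability parameter $\theta^{(r)}$, and a vertex $\star_r$. Suppose that $\dv^{(1)}_{\star_1}=\dw^{(2)}_{\star_2}=n$. The \emph{slant sum} is obtained from the disjoint union of the two framed quivers by deleting the framing at $\star_2$ and adding an arrow $\star_1\to\star_2$. The gauge space $V_{\star_1}$ thus takes over the role of the framing space $W_{\star_2}$. We write $\qv^{(1)},\qv^{(2)},\qv$ for the three Nakajima varieties and $\bT^{(1)},\bT^{(2)},\bT$ for the tori acting on them. Tautological bundles are denoted by $\tb_i$.

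Fix torus fixed points $p^{(r)}\in\qv^{(r)}$ with representatives $x^{(r)}$. Throughout, we assume that $p^{(1)}$ is \emph{split over $\star_1$}, meaning that the weights of $\tb_{\star_1}|_{p^{(1)}}$ are distinct, and we order these weights as $w_1,\dots,w_n$. An eigenbasis identifies $V_{\star_1}$ with $W_{\star_2}=\C^n$, which makes $x=(x^{(1)},x^{(2)})$ a representation of the slant sum. Let
\[
\iota=(\iota_1,\iota_2):\bT\hookrightarrow\bT^{(1)}\times\bT^{(2)}
\]
be the inclusion for which $\iota^*$ sends the framing parameters at $\star_2$ to $w_1,\dots,w_n$ and keeps all other equivariant parameters.

\begin{theorem}[Theorem \ref{thm: gluing}]\label{thm: gluing intro}
The representation $x$ satisfies the moment map equations, and it is stable for $\theta=(m\theta^{(1)},\theta^{(2)})$ when $m\gg0$. For any $\theta$ that makes $x$ stable, $p=[x]$ is a $\bT$-fixed point of $\qv$, and $\tb_i|_p=\iota^*\tb_i|_{p^{(r)}}$ for $i\in Q_0^{(r)}$.
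\end{theorem}

This $p$ is the point $p^{(1)}\#p^{(2)}$ of \cite{DKL}, where $m=1$ and $\theta^{(2)}$ is positive or negative. If all entries of $\theta^{(1)}$ and $\theta^{(2)}$ have the same sign, then $m=1$ works, because stability does not depend on $m$. For mixed signs it can fail, see Example \ref{ex: stability}. We allow any $\theta$ that makes $x$ stable, which includes every case in which the point of \cite{DKL} exists.

\subsection{Slant sums and vertex functions}

Let $\qm_p$ be the space of quasimaps from $\PP^1$ to $\qv$ sending $\infty$ to $p$, and let $\Cs_q$ rotate $\PP^1$. The vertex function $\ver^{(\tau)}_p$ counts these quasimaps with a descendant $\tau$ inserted at $0$. It has a version $\ver^{(\tau),\sigma}_p$ in which the framing is twisted by a cocharacter $\sigma$. The definitions are recalled in Section \ref{sec: review}.

On a $\bT^{(1)}\times\Cs_q$-fixed component $F$ of $\qm_{p^{(1)}}$, the bundle at $\star_1$ has the form $\bigoplus_j w_j\cO(d_j)$. Let $\sigma_F$ be the cocharacter of the framing torus of $\qv^{(2)}$ that has weights $d_1,\dots,d_n$ on $W_{\star_2}$ and is trivial on the other framing spaces. The following is \cite[Theorems 1.2 and 3.2]{DKL}.

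\begin{theorem}[Theorem \ref{thm: branching}]\label{thm: branching intro}
Let $p$ be as in Theorem \ref{thm: gluing intro}, let $\tau_r$ be a descendant for $\qv^{(r)}$, and put $\tau=\iota^*(\tau_1\otimes\tau_2)$. Then
\[
\ver^{(\tau)}_p(z_1,z_2)=\sum_F\chi\left(F,\frac{(\ev_0^*\tau_1\otimes\hat\cO_{\vir})|_F}{\ext(N_{\vir}^\vee|_F)}\right)z_1^{\deg F}\,\iota^*\ver^{(\tau_2),\sigma_F}_{p^{(2)}}(z_2),
\]
where $F$ ranges over the $\bT^{(1)}\times\Cs_q$-fixed components of $\qm_{p^{(1)}}$.
\end{theorem}

\subsection{Filtrations}

Like the proof in \cite{DKL}, ours evaluates both sides by localization, and we take from there the cocharacters $\sigma_F$ and the additivity of the virtual tangent space. The difference lies in how the three theories are compared. In \cite{DKL} the quiver varieties are linked through two auxiliary varieties, and the weights of fixed representations are analyzed according to the sign of $\theta^{(2)}$. A map between spaces of fixed quasimaps is then constructed, and it has to be shown independent of choices and invertible.

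We use instead that \emph{the $\Cs_q$-fixed quasimaps based at $x$ are the filtrations preserved by $x$}. This description involves neither the moment map nor stability, which are the two conditions that gluing changes. They need only be checked for the single representation $x$, and this takes a few lines. The comparison of fixed loci becomes an equality of two subschemes of one product of flag varieties.

We also depart from \cite{DKL} in the choice of torus. The map $\iota_2$ need not be surjective, since the $w_j$ may differ by powers of $\hbar$. The isomorphism of fixed loci asserted in \cite[Theorem 3.1]{DKL} can then fail, see Example \ref{ex: resonance}. We localize the second theory with respect to $\bT$ rather than $\bT^{(2)}$, and find that the branching rule holds as stated.

\subsection{Related work}

The passage from equivariant bundles to filtrations is the classical Rees construction, and its use for quasimaps is not new. Webb \cite{Web} describes fixed loci of quasimap spaces by means of flag varieties. Hilburn, Kamnitzer, and Weekes \cite{HKW} relate based quasimaps to generalized affine Springer fibers and describe these in terms of quiver representations. The reverse plane partitions in \cite{DKL,DKK} can be read as filtrations. Tamagni \cite{Tam} presents the whole of $\qm_p$ as a critical locus, starting from the same trivialization at $\infty$ that we use. Scaling $\theta^{(1)}$ is the usual device of relative GIT, and quasimaps to GIT fiber bundles were studied by Oh \cite{Oh}.

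Apart from the foundations of the subject, we quote two general results: virtual localization, and Thomas's $K$-theoretic form \cite{Tho} of Siebert's formula \cite{Sie}. No result of \cite{DKL} is used.

\subsection{Outline}

Section \ref{sec: higgs} proves Theorem \ref{thm: gluing intro}, and Section \ref{sec: quasimaps} proves Theorem \ref{thm: branching intro}. Section \ref{sec: examples} contains the two examples mentioned above.

\section{Slant sums of Higgs branches}\label{sec: higgs}

\subsection{Quiver varieties and fixed points}

Fix a quiver $Q=(Q_0,Q_1)$ and graded spaces $V=\bigoplus V_i$ and $W=\bigoplus W_i$, with a basis $(e_j)$ of $W$. Put
\[
\bN=\bigoplus_{e\in Q_1}\Hom(V_{t(e)},V_{h(e)})\oplus\bigoplus_{i\in Q_0}\Hom(W_i,V_i),\qquad \bM=\bN\oplus\hbar^{-1}\bN^\vee .
\]
A point of $\bM$ is written $x=(X,Y,I,J)$, with $(X,I)\in\bN$. The groups $G=\prod GL(V_i)$ and $\bT=\bA\times\Cs_\hbar$ act on $\bM$, where $\bA$ is the diagonal torus of $W$. The moment map has components
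\[
\mu_i(x)=\sum_{h(e)=i}X_eY_e-\sum_{t(e)=i}Y_eX_e+I_iJ_i .
\]
For $\theta\in\mathbb Z^{Q_0}$, the point $x$ is \emph{stable} if every graded subspace $S\subset V$ preserved by $X$ and $Y$ satisfies
\begin{equation}\label{eq: stability}
0\ne S\subset\ker J\ \Rightarrow\ \theta\cdot\dim S>0,\qquad
\im I\subset S\ne V\ \Rightarrow\ \theta\cdot\dim(V/S)<0 .
\end{equation}
The group $G$ acts freely on the stable locus, and $\qv=\mu^{-1}(0)^{s}/G$. For generic $\theta$ this is the Nakajima variety \cite{Nak}. The stability of a given $x$ is an open condition on $\theta$, and Section \ref{sec: quasimaps} depends only on $x$, so there we may take $\theta$ generic.

A point $p=[x]$ is $\bT$-fixed exactly when there is a homomorphism $\rho:\bT\to G$ such that $(\rho(t),t)$ fixes $x$ for all $t$. In that case $\tb_i|_p$ is $V_i$, with $\bT$ acting through $\rho$.

\subsection{Fixed points and slant sums}

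Return to the setting of Section \ref{sec: setup}. The identification $V_{\star_1}=W_{\star_2}$ gives $\bM=\bM^{(1)}\oplus\bM^{(2)}$, where $I_{\star_2}$ and $J_{\star_2}$ become the maps $X$ and $Y$ of the new arrow. Rescaling the eigenbasis moves $x^{(2)}$ by an element of $\bA^{(2)}$, which fixes $p^{(2)}$. So the $G$-orbit of $x=(x^{(1)},x^{(2)})$ depends only on $p^{(1)}$, $p^{(2)}$, and the ordering of the $w_j$.

\begin{theorem}\label{thm: gluing}
We have $\mu(x)=0$, and $x$ is stable for $\theta=(m\theta^{(1)},\theta^{(2)})$ if $m>\sum_i|\theta^{(2)}_i|\dv^{(2)}_i$. Whenever $x$ is stable, $p=[x]$ is $\bT$-fixed and $\tb_i|_p=\iota^*\tb_i|_{p^{(r)}}$ for $i\in Q^{(r)}_0$.
\end{theorem}

\begin{proof}
The moment map of the slant sum differs from $(\mu^{(1)},\mu^{(2)})$ only by the term $-J_{\star_2}I_{\star_2}$ at $\star_1$. The entries of this matrix are functions on $\qv^{(2)}$ of nonzero $\hbar$-weight, so they vanish at $p^{(2)}$.

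Let $S=S^{(1)}\oplus S^{(2)}$ be invariant, with $0\neq S\subset\ker J$. If $S^{(1)}\ne0$, then $\theta^{(1)}\cdot\dim S^{(1)}\ge1$, and $\theta\cdot\dim S>0$ by the choice of $m$. If $S^{(1)}=0$, then $J_{\star_2}$ also kills $S^{(2)}$, and the stability of $x^{(2)}$ applies. The second condition in \eqref{eq: stability} is checked in the same way. Either $S^{(1)}\ne V^{(1)}$ and the term with $m$ dominates, or $S^{(1)}=V^{(1)}$ and $S^{(2)}$ also contains $\im I_{\star_2}$.

Let $\rho_r$ be the homomorphism attached to $x^{(r)}$, and put $\rho=(\rho_1\iota_1,\rho_2\iota_2)$. By the definition of $\iota$, the elements $\rho_1\iota_1(t)$ and $\iota_2(t)$ act identically on $V_{\star_1}=W_{\star_2}$. Hence $(\rho(t),t)$ acts on $\bM^{(r)}$ as $(\rho_r\iota_r(t),\iota_r(t))$, and so it fixes $x$.
\end{proof}

\begin{remark}
When all the glued points are stable, $p^{(2)}\mapsto p$ is a closed embedding $(\qv^{(2)})^{\bT^{(2)}}\to\qv^{\bT}$, as in \cite[Theorem 2.11]{DKL}. We do not need this, but here is the argument. Since $x^{(1)}$ has trivial stabilizer, $(g,y)\mapsto g\cdot(x^{(1)},y)$ is an immersion $G^{(1)}\times\bM^{(2)}\to\bM$. Restricting $y$ to representatives of fixed points and dividing by $G$ shows that our map is an immersion. Its source is proper over the $\bT^{(2)}$-fixed locus of the affine quotient, hence over $\operatorname{Spec}\C[\bM^{(2)}]^{G^{(2)}\times\bT^{(2)}}$. For weight reasons these invariants involve only the maps $X$, so they extend to $\qv$. Thus the immersion is proper.
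\end{remark}

\section{Quasimaps and slant sums}\label{sec: quasimaps}

\subsection{Review of vertex functions}\label{sec: review}

We recall the definitions of \cite{CKM,Ok}, normalized as in \cite{DKL}. Let $p=[x]$ be a fixed point of any quiver variety. Let $s$ be the coordinate on $\PP^1$, and let $q$ be the weight of $T_0\PP^1$. A cocharacter $\sigma$ of $\bA$ assigns an integer $\sigma_j$ to each basis vector $e_j$. It defines the framing bundle $\sW^\sigma=\bigoplus_j\cO(\sigma_j[0])\,e_j$, on whose fiber at $\infty$ the torus $\Cs_q$ acts trivially. We omit $\sigma$ from the notation when it is zero.

A point of $\qm^\sigma_p$ consists of bundles $\sV_i$ on $\PP^1$ with identifications $\sV_i|_\infty=V_i$, and a section $f$ of $\mathscr N\oplus\hbar^{-1}\mathscr N^\vee$ such that
\[
\mu(f)=0,\qquad f(\infty)=x .
\]
Here $\mathscr N$ is $\bN$ with $\sV_i,\sW_i^\sigma$ in place of $V_i,W_i$. The identifications are not extra data, because $x$ has trivial stabilizer. The section $f$ is automatically stable near $\infty$, so these objects have no automorphisms. The degree of the quasimap is $(\deg\sV_i)_i$.

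Put $\sT^{1/2}=\mathscr N-\sum_i\End\sV_i$. The space $\qm_p^\sigma$ has a $\bT\times\Cs_q$-equivariant perfect obstruction theory with virtual tangent class
\begin{equation}\label{eq: tvir}
\sT_{\vir}=H^\bullet\Big(\PP^1,\big(\sT^{1/2}+\hbar^{-1}(\sT^{1/2})^\vee\big)(-\infty)\Big).
\end{equation}
Its symmetrized virtual structure sheaf is $\hat\cO_{\vir}=\cO_{\vir}\otimes\mathscr L$, where
\begin{equation}\label{eq: twist}
\mathscr L=\left(\frac{\det\sT^{1/2}|_\infty}{\det\sT_{\vir}\otimes\det\sT^{1/2}|_0}\right)^{1/2}
=\det\Big(\hbar^{1/2}H^\bullet\big(\PP^1,\sT^{1/2}(-\infty)\big)\Big)^{-1}.
\end{equation}
The second expression comes from Serre duality and specifies the square root. For a descendant $\tau\in K_{\bT\times G}(\mathrm{pt})$, the class $\ev_0^*\tau$ is obtained by substituting $\sV_i|_0$ for $V_i$, with characters of $\bT$ treated as constants.

Let $F$ be a component of the fixed locus of a torus containing $\Cs_q$. The fixed part of the obstruction theory gives $F$ a virtual structure sheaf $\cO^F_{\vir}$, and the moving part of $\sT_{\vir}|_F$ is $N_{\vir}$. With $\ext=\sum_k(-1)^k\ext^k$, set
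\[
\langle\tau\rangle_F=\chi\left(F,\frac{\cO^F_{\vir}\otimes(\mathscr L\otimes\ev_0^*\tau)|_F}{\ext N_{\vir}^\vee}\right).
\]
This is the meaning of the Euler characteristic in Theorem \ref{thm: branching intro}. The $\Cs_q$-fixed locus is proper in each degree, and the restriction of the vertex function to $p$ is
\begin{equation}\label{eq: vertex}
\ver^{(\tau),\sigma}_p(z)=\sum_{Z\subset(\qm^\sigma_p)^{\Cs_q}}z^{\deg Z}\langle\tau\rangle_Z ,
\end{equation}
where $Z$ ranges over connected components and $\chi$ is taken $\bT\times\Cs_q$-equivariantly.

\subsection{Virtual structure sheaves}

These are the two results that we quote. The first is stated for $\Cs$ in the references, and extends to any torus by restricting to generic one-parameter subgroups.

\begin{proposition}[{\cite{GP}, \cite[Theorem 3.3]{Qu}}]\label{prop: localization}
Let a torus act on a projective scheme $Z$ with an equivariant perfect obstruction theory. For an equivariant $K$-class $\alpha$,
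\[
\chi(Z,\cO^Z_{\vir}\otimes\alpha)=\sum_F\chi\big(F,\cO^F_{\vir}\otimes\alpha|_F/\ext N_{\vir}^\vee\big),
\]
where $F$ ranges over the fixed components.
\end{proposition}

\begin{proposition}[{\cite[Theorem 4.2]{Tho}}]\label{prop: thomas}
Let $F$ be a projective scheme with a perfect obstruction theory of virtual tangent class $\sT_F$. Embed $F$ in a smooth variety $A$, with ideal $\mathcal I$. Then
\[
\ext\big(u(\Omega_A|_F-\sT_F^\vee)\big)\otimes\sum_{k\ge0}u^k\,\mathcal I^k/\mathcal I^{k+1}
\]
is a polynomial in the formal variable $u$, and its value at $u=1$ is $\cO^F_{\vir}$.
\end{proposition}

Both factors in this formula are multiplicative for products of embeddings. So for \emph{any} perfect obstruction theory on $F\times F'$ whose class is $\sT_F\boxplus\sT_{F'}$,
\begin{equation}\label{eq: product}
\cO_{\vir}^{F\times F'}=\cO_{\vir}^F\boxtimes\cO_{\vir}^{F'} .
\end{equation}
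This lets us ignore the term $J_{\star_2}I_{\star_2}$, which couples the two obstruction theories but is invisible in $K$-theory.

\subsection{Fixed quasimaps and filtrations}

A \emph{filtration} of a vector space $U$ is a decreasing chain $(U^{\ge k})_{k\in\mathbb Z}$ that starts at $U$ and ends at $0$. Filtrations are parameterized by a disjoint union $\Fl(U)$ of partial flag varieties. The \emph{Rees bundle} $\mathscr U$ of a filtration is the bundle on $\PP^1$ that equals $U\otimes\cO$ away from $0$ and has sections $\bigoplus_k s^{-k}U^{\ge k}$ over $\PP^1\setminus\infty$. For example, $\sW^\sigma$ is the Rees bundle of the coordinate filtration
\[
W^{\ge k}=\operatorname{span}\{e_j\mid\sigma_j\ge k\}.
\]
Give $W$ this filtration, and let
\[
Z^\sigma(x)\subset\prod_{i\in Q_0}\Fl(V_i)
\]
be the closed subscheme on which the maps $X,Y,I,J$ of $x$ preserve the filtrations. The torus $\bT$ acts on it through $\rho$.

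\begin{lemma}\label{lem: filtrations}
We have $(\qm^\sigma_p)^{\Cs_q}=Z^\sigma(x)$ as $\bT$-schemes, and $\sV_i$ is the Rees bundle of $V_i$.
\end{lemma}

\begin{proof}
Consider a family of fixed quasimaps over any base. As there are no automorphisms, $\Cs_q$ acts on the $\sV_i$, preserving $f$ and the identifications at $\infty$. On the affine line $\PP^1\setminus0$, an equivariant bundle with trivial action at $\infty$ is the pullback of its fiber at $\infty$, and its invariant sections are the constant ones. So $\sV_i=V_i\otimes\cO$ and $f=x$ away from $0$.

Decomposing sections into weight spaces shows that the equivariant extensions of $V_i\otimes\cO$ across $0$ are exactly the Rees bundles. A constant map extends across $0$ exactly when it preserves the filtrations. The equation $\mu(f)=0$ imposes no further condition, since it holds away from $0$.
\end{proof}

\begin{lemma}\label{lem: sum}
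For any homomorphism of tori $\varphi:\bT'\to\bT$, the specialization $\varphi^*\ver_p^{(\tau),\sigma}$ is defined, and
\[
\varphi^*\ver_p^{(\tau),\sigma}(z)=\sum_{F\subset Z^\sigma(x)^{\bT'}}z^{\deg F}\langle\tau\rangle_F ,
\]
where $F$ ranges over connected components and $\chi$ is taken $\bT'\times\Cs_q$-equivariantly.
\end{lemma}

\begin{proof}
For a Rees bundle, the \v Cech complex gives
\[
H^\bullet(\PP^1,\mathscr U(-\infty))=\sum_{k>0}q^k\,U^{\ge k}-\sum_{k\le0}q^k\,U/U^{\ge k}.
\]
The Rees construction commutes with $\Hom$. By \eqref{eq: tvir}, each class $N_{\vir}$ in \eqref{eq: vertex} is therefore a signed sum of terms $q^kE$ with $k\neq0$, where $E$ is a subbundle or quotient of a trivial bundle $U$. Now $\ext(q^kE)^\vee$ divides $\ext(q^kU)^\vee$, which is the product of $1-q^{-k}w^{-1}$ over the $\bT$-weights $w$ of $U$. These are the only denominators in \eqref{eq: vertex}, and they stay nonzero under $\varphi^*$. So $\varphi^*\ver_p^{(\tau),\sigma}$ is given by \eqref{eq: vertex} with $\bT'$ acting through $\varphi$. Apply Proposition \ref{prop: localization}.
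\end{proof}

\subsection{Branching rule for vertex functions}

Let $x=(x^{(1)},x^{(2)})$ be stable, let $p=[x]$, and let $\tau=\iota^*(\tau_1\otimes\tau_2)$. By Lemma \ref{lem: filtrations}, the following is Theorem \ref{thm: branching intro}.

\begin{theorem}\label{thm: branching}
With $F$ ranging over the components of $Z(x^{(1)})^{\bT^{(1)}}$, we have
\[
\ver_p^{(\tau)}(z_1,z_2)=\sum_F z_1^{\deg F}\langle\tau_1\rangle_F\;\iota_2^*\ver^{(\tau_2),\sigma_F}_{p^{(2)}}(z_2).
\]
\end{theorem}

\begin{proof}
A filtration preserved by $x$ is a filtration of $V^{(1)}$ preserved by $x^{(1)}$, together with a filtration of $V^{(2)}$ preserved by $x^{(2)}$. In the second condition, $W_{\star_2}=V_{\star_1}$ is filtered by the first choice. Now take $\bT$-fixed points. On the first half, $\bT$ acts through the surjection $\iota_1$. Since the $w_j$ are distinct, $\Fl(V_{\star_1})^{\bT}$ is the reduced discrete set of coordinate filtrations. The filtration of $V_{\star_1}$ is therefore constant on each $F$, and it is the one given by $\sigma_F$. Hence
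\begin{equation}\label{eq: fixed loci}
Z(x)^{\bT}=\bigsqcup_F F\times Z^{\sigma_F}(x^{(2)})^{\bT}
\end{equation}
as subschemes of $\prod_i\Fl(V_i)$, where $\bT$ acts on the last factor through $\iota_2$.

On a component $F\times F'$ of \eqref{eq: fixed loci}, the bundles $\sV_i$ are pulled back from the factors, and $\sV_{\star_1}=\iota_2^*\sW^{\sigma_F}_{\star_2}$. So $\sT^{1/2}$ is the sum of the corresponding classes for $F$ and $F'$. By \eqref{eq: tvir} and \eqref{eq: twist}, the fixed and moving parts of $\sT_{\vir}$ are additive and $\mathscr L$ is multiplicative. Also $\ev_0^*\tau=\ev_0^*\tau_1\boxtimes\ev_0^*\tau_2$. Thus \eqref{eq: product} and the K\"unneth formula give
\[
\langle\tau\rangle_{F\times F'}=\langle\tau_1\rangle_F\,\langle\tau_2\rangle_{F'} .
\]
Applying Lemma \ref{lem: sum} to $p$ with $\varphi=\mathrm{id}$, we obtain
\[
\ver_p^{(\tau)}(z_1,z_2)=\sum_F z_1^{\deg F}\langle\tau_1\rangle_F\sum_{F'\subset Z^{\sigma_F}(x^{(2)})^{\bT}}z_2^{\deg F'}\langle\tau_2\rangle_{F'} ,
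\]
a finite sum in each degree. By the same lemma for $p^{(2)}$ with $\varphi=\iota_2$, the inner sum is $\iota_2^*\ver^{(\tau_2),\sigma_F}_{p^{(2)}}(z_2)$.
\end{proof}

\section{Examples}\label{sec: examples}

The first example shows that some condition on $\theta$ is needed for $p$ to exist.

\begin{example}\label{ex: stability}
Let each quiver have one vertex and no arrows, with $\dv^{(r)}=\dw^{(r)}=1$. Take $\theta^{(1)}=-1$ and $\theta^{(2)}=2$. Then $x^{(1)}$ has $J\neq0$ and $I=0$, so the glued representation has $I=0$. For $\theta=(-1,2)$ we have $\theta\cdot\dim V>0$, and $S=0$ violates \eqref{eq: stability}. For $\theta=(-m,2)$ with $m\ge3$, the representation is stable.
\end{example}

The second shows that $\bT$ cannot be replaced by $\bT^{(2)}$ on the right side of \eqref{eq: fixed loci}.

\begin{example}\label{ex: resonance}
Let both quivers be of type $A_3$, let $\star_1$ and $\star_2$ be the middle vertices, and take all stability parameters positive. Let $\dv^{(1)}=(1,2,1)$ and $\dw^{(1)}=(0,1,0)$. Then $\qv^{(1)}$ is a point, and $(w_1,w_2)=(a,a\hbar)$, where $a$ is the framing parameter. The vector of weight $a\hbar$ is killed by $X$, $Y$, and $J$.

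Let $\dv^{(2)}=(1,3,1)$ and $\dw^{(2)}=(0,2,0)$, with framing parameters $a_1,a_2$. Take for $x^{(2)}$ the direct sum of a copy of $x^{(1)}$ generated by $e_1$ and a one-dimensional representation generated by $e_2$. The vectors of $V_{\star_2}$ killed by $X$, $Y$, and $J$ form a plane $E$ with weights $a_1\hbar$ and $a_2$.

Let $F$ be the constant quasimap, so that $\sigma_F=0$. In degree $(0,1,0)$, the scheme $Z(x^{(2)})$ is the projective line $\PP(E)$ of choices for $V_{\star_2}^{\ge1}$. It has two $\bT^{(2)}$-fixed points. But $\iota_2^*$ sends both weights of $E$ to $a\hbar$, so the whole line is $\bT$-fixed. The fixed locus of $\qm_p$ in this degree is therefore $\PP^1$, where \cite[Theorem 3.1]{DKL} would give two points. By Lemma \ref{lem: sum}, the total contribution of the two points is regular at $a_2=a_1\hbar$ and specializes to the contribution of the line.
\end{example}

\begin{thebibliography}{99}

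\bibitem{CKM} I. Ciocan-Fontanine, B. Kim, and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

\bibitem{DKK} H. Dinkins, I. Karpov, and V. Krylov, \emph{The quantum Hikita conjecture via quasimaps}, arXiv:2608.16746.

\bibitem{DKL} H. Dinkins, V. Krylov, and R. Lance, \emph{Slant sums of quiver gauge theories}, arXiv:2510.02496.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{HKW} J. Hilburn, J. Kamnitzer, and A. Weekes, \emph{BFN Springer theory}, arXiv:2004.14998.

\bibitem{Nak} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994), 365--416.

\bibitem{Oh} J. Oh, \emph{Quasimaps to GIT fiber bundles and applications}, arXiv:1607.08326.

\bibitem{Ok} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

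\bibitem{Pro} R. A. Proctor, \emph{Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets}, J. Algebraic Combin. 9 (1999), 61--94.

\bibitem{Qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier 68 (2018); arXiv:1608.02524.

\bibitem{Sie} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Vieweg, 2004.

\bibitem{Tam} S. Tamagni, \emph{Quasimaps to Nakajima varieties as critical loci}, arXiv:2608.25938.

\bibitem{Tho} R. P. Thomas, \emph{A K-theoretic Fulton class}, in Facets of algebraic geometry, Vol. II, Cambridge Univ. Press, 2022; arXiv:1810.00079.

\bibitem{Web} R. Webb, \emph{The abelian-nonabelian correspondence for $I$-functions}, arXiv:1804.07786.

\end{thebibliography}

\end{document}
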